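\documentclass[11pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\cS{\mathcal{S}}
\def\cA{\mathcal{A}}
\def\cW{\mathcal{W}}
\def\1{\mathbf{1}}
\def\by{\mathbf{y}}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\title{On correlation decay and deterministic volume approximation\\ for sparse packing polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider packing polytopes $\{x\in[0,\infty)^n: Ax\le \1\}$, where $A$ is a non-negative matrix. Gamarnik and Smedira conjectured that the uniform measure on a polytope always has correlation decay, and proposed this as a route to approximating volumes without randomness. We disprove the conjecture. On a regular hypertree, the law of the root variable oscillates with the parity of the height and never forgets the boundary condition.

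Our main result is that deterministic approximation is nevertheless possible. If every variable shares a constraint with at most $\Delta$ variables, then the volume can be computed deterministically up to a factor $1\pm\eps$ in time $\exp((\Delta\log(2n/\eps))^{O(1)})$ times a polynomial in the input length. This is quasi-polynomial for polylogarithmic $\Delta$, and it needs no truncation of the polytope and no decay of correlations. Both proofs iterate a map written in ratio coordinates and confine the iterates to a suitable basin; the disproof follows a plan used by Butler, Krishnan, Ray and Spinka for Lipschitz functions on trees.
\end{abstract}

\section{Introduction}

This article concerns the role of randomness in computing the volume of a polytope. Exact computation is $\#$P-hard~\cite{DF}, while the randomized algorithm of Dyer, Frieze and Kannan~\cite{DFK} approximates the volume of any convex body in polynomial time. For bodies given by an oracle, no deterministic algorithm can do the same~\cite{BF}. That obstruction does not apply to a polytope given by its inequalities, and it is a long-standing question whether randomness is needed there.

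Gamarnik and Smedira~\cite{GS} proposed to attack this question by the correlation decay method. They conjectured that ``the Gibbs distribution associated with the Lebesgue measure of a polytope exhibits the correlation decay property'', and singled out polytopes associated with combinatorial structures. We show that the conjecture fails for some of the simplest such polytopes. We also give a deterministic algorithm for a general class which contains the counterexamples.

We need a few definitions. Let $A$ be a non-negative rational matrix with $n$ columns, none of them zero. The associated \textbf{packing polytope} is
\[ P(A):=\{x\in[0,\infty)^n: Ax\le\1\}. \]
Two variables are \textbf{neighbours} if some row of $A$ is positive at both. Let $N[v]$ consist of $v$ and its neighbours. We call $A$ \textbf{$\Delta$-sparse} if $|N[v]|\le\Delta$ for all $v$. Examples are the fractional matching polytopes of hypergraphs of bounded degree and rank, and the clique relaxations of stable set polytopes of bounded degree graphs. We write $\langle A\rangle$ for the encoding length of $A$.

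\begin{thm}\label{thm:main}
There is a deterministic algorithm which, given a $\Delta$-sparse matrix $A$ and $\eps\in(0,1/2)$, computes $\vol P(A)$ up to a factor $1\pm\eps$ in time
\[ \langle A\rangle^{O(1)}\exp\big((\Delta\log(2n/\eps))^{O(1)}\big). \]
The implied constants are absolute.
\end{thm}

Nothing is assumed about the sizes of the entries or the number of rows. We stress that the running time is quasi-polynomial, and not polynomial, even for bounded $\Delta$.

Here is one consequence. The chain polytope of an $n$-element poset is the packing polytope with a constraint $\sum_{v\in C}x_v\le1$ for every chain $C$. Stanley~\cite{St} proved that its volume is the number of linear extensions divided by $n!$. If every element is comparable to at most $\Delta$ elements, itself included, then the matrix is $\Delta$-sparse and has at most $n2^\Delta$ rows.

\begin{corollary}
The number of linear extensions of such a poset can be computed deterministically up to a factor $1\pm\eps$ in time $\exp((\Delta\log(2n/\eps))^{O(1)})$.
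\end{corollary}

Our second result shows that correlation decay is false in the generality of Theorem~\ref{thm:main}. Fix integers $d,k\ge1$ and consider a rooted tree of height $T$ in which every non-leaf $v$ has $dk$ children, split into $d$ groups of size $k$. For each such group $C$ impose the constraint
\[ x_v+\sum_{u\in C}x_u\le1. \]
For $b\in[0,1/k)$, set $x_u=b$ at all leaves, and let $\mu^b_T$ be the uniform measure on the non-negative solutions. This is the uniform measure on a packing polytope with $\Delta\le(d+1)k+1$. Denote the root by $o$.

\begin{thm}\label{thm:nonconv}
For all but finitely many pairs $d,k\ge2$, including all pairs with $d,k\ge6$, the law of $x_o$ under $\mu^0_T$ does not converge as $T\to\infty$. Moreover, there is $b\in(0,1/k)$ such that
\[ \Big|\mu_T^0\big(x_o\le\tfrac1{2k}\big)-\mu_T^b\big(x_o\le\tfrac1{2k}\big)\Big|\ge 0.06\qquad\text{for all }T\ge1. \]
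\end{thm}Correlation decay is understood here as in~\cite{GR} and in the correlation decay method: the influence of the boundary values on the root tends to zero with the distance. Theorem~\ref{thm:nonconv} disproves the conjecture in this sense. The condition $k\ge2$ is necessary, since Gamarnik and Ramanan~\cite{GR} proved correlation decay for $k=1$ and every $d$.

\paragraph{Background:}
The algorithm of Gamarnik and Smedira~\cite{GS} treats the constraints $x_u+x_v\le1$ on a bounded degree graph. It runs in quasi-polynomial time, and requires truncating the variables to $[0,\frac12+O(\Delta^{-2})]$. Bencs and Regts~\cite{BR} obtained polynomial time with truncation at $\frac12+O(\Delta^{-1})$, and raised the case of constraints with more than two variables. Guo and N~\cite{GN} obtained polynomial time for truncated matching polytopes of graphs and hypergraphs. In all these works the truncating cube is only slightly larger than a cube on which every constraint holds automatically. Theorem~\ref{thm:main} is slower than~\cite{BR,GN}, but it has no such perturbative hypothesis. For a cube cut by a fixed number of constraints, see Gunluk~\cite{Gu} and the references there. Barvinok and Rudelson~\cite{BaR} estimate general volumes within a factor exponential in the codimension.

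For finite spin systems, deterministic algorithms follow from coupling independence~\cite{CFGZZ}, which also implies zero-freeness~\cite{SS}. Coupling independence controls the sum of the influences of distant variables. Theorem~\ref{thm:nonconv} indicates that one should not expect such control from convexity.

\paragraph{Proof outline:}
We take our plan for Theorem~\ref{thm:nonconv} from Butler, Krishnan, Ray and Spinka~\cite{BKRS}. They remove the normalizing constant from a tree recursion by passing to ratios of consecutive probabilities. They then either trap the iterates in two alternating basins, or bring them into one basin and bound the derivative of the map there in a well-chosen norm. For a continuous variable, the ratio becomes a logarithmic derivative. Theorem~\ref{thm:nonconv} is a direct adaptation of their two-basin argument.

For Theorem~\ref{thm:main}, we write the volume as the Gaussian measure of a convex set and smooth that set at a small scale. We iterate the logarithmic derivative of the smoothed weight, adding noise at each step. Now the basin and the contraction have separate jobs. The basin consists of points where the nearly tight constraints form small clusters. There the map is computable, and is close to a holomorphic map on an $\ell^\infty$-ball. The contraction is in the Euclidean norm, and gives dimension-free bounds on all derivatives of the trajectory with respect to the noise.

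The main step combines these two facts. As a function of a small part of the noise, the trajectory is close to a polynomial of low degree. Inside the basin, the statement that this polynomial nearly solves the recursion involves only low moments of the noise. It therefore survives if the noise has only limited independence, and by contraction the true trajectory then follows the same polynomial. Noise of limited independence can be enumerated.

Several ingredients come from elsewhere. Splitting a Gaussian in order to decouple a system is used, for example, in~\cite{BB}. The iteration is the unadjusted Langevin algorithm, which we analyze by the synchronous coupling of~\cite{Da,DM}. The bound on clusters follows Beck and Alon~\cite{Be,Al}. The noise we use, a sum of Gaussian vectors of limited independence analyzed one summand at a time, is Kane's generator~\cite{Ka}. Iterating a Poincar\'e inequality on functions with centred derivatives is also a known device, see~\cite{AW,KS}.

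\paragraph{Organization:}
Section~\ref{sec:nonconv} proves Theorem~\ref{thm:nonconv}. Section~\ref{sec:volume} proves Theorem~\ref{thm:main}, apart from two estimates which are left to Section~\ref{sec:estimates}. Section~\ref{sec:open} contains open questions.

\section{Non-convergence on regular hypertrees}\label{sec:nonconv}

For a law $\nu$ on $[0,1]$ which charges $[0,1/k)$, let $F(\nu)$ be the law on $[0,1]$ with density proportional to
\[ q_\nu(x):=\P(X_1+\dots+X_k\le1-x)^d, \]
where the $X_i$ are independent with law $\nu$. Integrating out the subtrees shows that the law of $x_o$ under $\mu_T^b$ is $F^{(T)}(\delta_b)$.

Set $a:=0.9\,dk$, and let $\cA$ be the set of laws on $[0,1]$ which are stochastically dominated by the exponential law of rate $a$. A density $p$ whose ratio $-p'/p$ is at least $a$ belongs to $\cA$, because $p(x)e^{ax}$ is then non-increasing.

\begin{prop}\label{prop:twobasins}
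For all but finitely many pairs $d,k\ge2$, including all pairs with $d,k\ge6$, every $\nu\in\cA$ satisfies
\[ F(F(\nu))\in\cA,\qquad \nu\big([0,\tfrac1{2k}]\big)\ge0.59,\qquad F(\nu)\big([0,\tfrac1{2k}]\big)\le0.53. \]
\end{prop}

\begin{proof}
Take $d$ independent copies of $X_1+\dots+X_k$, and let $R$ be their maximum, capped at $1$. Then $q(x):=q_\nu(x)=\P(R\le1-x)$ for $0<x\le1$. We first claim that
\begin{equation}\label{eq:R}
k\,\E R^{k-1}\le0.1.
\end{equation}
Each sum is dominated by $\Gamma/a$, where $\Gamma$ has the Gamma law of shape $k$. Since $\E\Gamma^{k-1}=k(k+1)\cdots(2k-2)\le(3k/2)^{k-1}$,
\[ k\,\E R^{k-1}\le dk\Big(\frac5{3d}\Big)^{k-1}=\frac{5k}3\Big(\frac5{3d}\Big)^{k-2}. \]
This is below $0.06$ for $d,k\ge6$, and tends to $0$ as $d+k\to\infty$ with $d\ge2$, $k\ge3$. For $k=2$ we use instead $\E R\le(d\,\E\Gamma^2)^{1/2}/a=\sqrt{6d}/(1.8d)$, which tends to $0$ with $d\to\infty$. This proves~\eqref{eq:R} for the stated pairs.

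The density $p$ of $F(F(\nu))$ is proportional to $Q(1-x)^d$, where
\[ Q(s):=\int_{x_i\ge0,\ \sum x_i\le s}\ \prod_{i=1}^k q(x_i)\,dx=\int_0^s\frac{u^{k-1}}{(k-1)!}\,\E\prod_{i=1}^kq(uV_i)\,du \]
and $V$ is a uniform probability vector of length $k$. As $q$ is non-increasing and at most $1$, we have $Q(s)\le s^k/k!$, and for $0<s\le1$,
\[ \frac{Q'(s)}{Q(s)}\ge k\,\E\prod_{i}q(V_i)\ge k\big(1-k\,\P(V_1>1-R)\big)=k\big(1-k\,\E R^{k-1}\big)\ge0.9k. \]
Hence $-p'/p\ge a$, and $F(F(\nu))\in\cA$.

Next, $\nu([0,\frac1{2k}])\ge1-e^{-0.45d}\ge1-e^{-0.9}>0.59$. Finally, by~\eqref{eq:R},
\[ \int_0^1q=1-\E R\ge\frac{1-\E R^{k-1}}{k-1}\ge\frac{0.95}k. \]
So the density of $F(\nu)$ is at most $k/0.95$, and $F(\nu)([0,\frac1{2k}])\le1/1.9<0.53$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonconv}]
Since $\delta_0\in\cA$, the law $F^{(T)}(\delta_0)$ lies in $\cA$ for even $T$ and in $F(\cA)$ for odd $T$. For $b:=(1-1/a)/k$, the law $F(\delta_b)$ is uniform on $[0,1/a]$, so it lies in $\cA$ and the two parities are exchanged. Proposition~\ref{prop:twobasins} gives the gap $0.06$. It also rules out weak convergence, since the densities at odd heights are uniformly bounded, so that a limit could have no atom at $\frac1{2k}$.
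\end{proof}

\section{Approximating the volume}\label{sec:volume}

We now turn to Theorem~\ref{thm:main}. We may assume $\Delta\le n$. Let $\ell:=\lceil C\Delta\log(2n/\eps)\rceil$, where $C$ is a large absolute constant, and set
\begin{equation}\label{eq:param}
M:=2^\ell,\qquad\eta:=\ell^{-9},\qquad\sigma:=\ell^{-15},\qquad\omega:=\sigma\ell,\qquad r:=\ell^{-24}.
\end{equation}
Thus $\Delta\le\ell$, $(2\Delta)^\Delta\le e^\ell$ and $n/\eps\le M^{1/10}$. The exponents are not optimized.

A quantity is \textbf{negligible} if it is at most $e^{-c\ell^2}$ for an absolute constant $c>0$. Multiplying by $M^{O(1)}$ preserves this property. An event holds \textbf{with overwhelming probability} if its complement has negligible probability. We write $|\cdot|$ for the Euclidean norm, $\|X\|_{L^p}:=(\E|X|^p)^{1/p}$, and $G,G'$ for independent standard Gaussian vectors of the appropriate dimension. Distances between variables refer to the graph of neighbours.

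We begin with a change of coordinates. Scaling a column changes the volume by a known factor, so assume that the largest entry of each column is $2$. Then $[0,\frac1{2\Delta}]^n\subset P(A)\subset[0,\frac12]^n$. Let $\Phi$ be the standard normal distribution function, applied coordinatewise, and put
\[ K:=\{z\in\R^n:A\Phi(z)\le\1\},\qquad Z(t):=\P(G-t\1\in K). \]
Then $\vol P(A)=Z(0)$. We have $K=\bigcap_vK_v$, where
\[ K_v:=\big\{z: z_u\le0\text{ for all }u\in N[v],\ (A\Phi(z))_j\le1\text{ whenever }A_{jv}>0\big\}. \]
The set $K_v$ is closed, is preserved by decreasing any coordinate, and depends only on the coordinates in $N[v]$. It is convex, because $\Phi$ is convex on $(-\infty,0]$. It contains $-\rho\1$, where $\Phi(-\rho)=\frac1{2\Delta}$ and $\rho\le\ell/2$.

We shall use the Brascamp--Lieb inequality~\cite{BL} in the following form. If $\nu$ is the law of $y+sG$ conditioned on a convex set with non-empty interior, then for smooth $f$,
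\begin{equation}\label{eq:BL}
\Var_\nu f\le s^2\,\E_\nu|\nabla f|^2.
\end{equation}

For $t\ge0$, let $(X^t,Y^t)$ have the law of
\[ (Y+\sigma G,\,Y),\qquad Y:=-t\1+\sqrt{1-\sigma^2}\,G', \]
conditioned on $Y+\sigma G\in K$. Then $X^t$ is distributed as $G-t\1$ conditioned on $K$. By Gaussian regression, we may also realize the pair as
\begin{equation}\label{eq:XY}
Y^t+t\1=(1-\sigma^2)(X^t+t\1)+\sigma\sqrt{1-\sigma^2}\,G'',
\end{equation}
with $G''$ standard Gaussian and independent of $X^t$. Differentiation gives $(\log Z)'(t)=-\sum_v\E(X^t_v+t)$, and $(\log Z)''(t)=\Var(\sum_vX^t_v)-n\in[-n,0]$ by~\eqref{eq:BL}. Hence
\begin{equation}\label{eq:integral}
\log\vol P(A)=\log Z(\ell)+\int_0^\ell\frac{\sum_v\E(Y_v^t+t)}{1-\sigma^2}\,dt.
\end{equation}
The integrand is $n$-Lipschitz, and $1-Z(\ell)\le n\Phi(\rho-\ell)$ is negligible. So it suffices to estimate the means of the $Y^t$.

Let $W(y):=\P(y+\sigma G\in K)$. We avoid this quantity by working with the \textbf{ratio map}
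\[ m(y):=y+\sigma^2\frac{\nabla W(y)}{W(y)}=\E[y+\sigma G\mid y+\sigma G\in K]. \]
The density of $Y^t$ is proportional to $e^{-U_t}$, where
\[ \nabla U_t(y)=\frac{y+t\1}{1-\sigma^2}+\frac{y-m(y)}{\sigma^2}. \]
The matrix $\sigma^2\nabla m(y)$ is the covariance of the conditioned Gaussian. So~\eqref{eq:BL} gives $0\preceq\nabla m\preceq I$, and hence $I\preceq\nabla^2U_t\preceq2\sigma^{-2}I$.

Set $h:=M^{-4}$, $N:=M^7$ and $t_i:=(N-i)M^{-6}$. Given a \textbf{noise} $\xi=(\xi_0,\dots,\xi_{N-1})\in\R^{Nn}$, define the \textbf{trajectory} $\by(\xi)=(y_0,\dots,y_N)$ by
\begin{equation}\label{eq:iteration}
y_0:=-t_0\1,\qquad y_{i+1}:=\psi_i(y_i)+\sqrt{2h}\,\xi_i,\qquad\psi_i(y):=y-h\nabla U_{t_i}(y).
\end{equation}
By the bounds on $\nabla^2U_t$,
\begin{equation}\label{eq:contraction}
|\psi_i(y)-\psi_i(y')|\le(1-h)|y-y'|.
\end{equation}

For a smooth map $f\colon\R^a\to\R^b$, we regard $\nabla^jf(x)$ as a linear map from the Euclidean space $(\R^a)^{\otimes j}$ to $\R^b$, and write $\|\nabla^jf(x)\|$ for its operator norm. This dominates the Hilbert--Schmidt norm of the $j$-th derivative of each coordinate of $f$.

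\begin{prop}\label{prop:derivatives}
For all $i$, $\xi$ and $j\ge1$, we have $\|\nabla y_i(\xi)\|\le\sqrt2$ and $\|\nabla^jy_i(\xi)\|\le j!\,(16\sigma^{-3})^j$.
\end{prop}

This is proved in Section~\ref{sec:estimates}.

\subsection{The basin}

Define $g_v(y):=\min\{s\in\R:y-s\1\in K_v\}$. This function depends only on the coordinates in $N[v]$, is $1$-Lipschitz for $\|\cdot\|_\infty$, and is non-positive exactly on $K_v$. The \textbf{clusters} of a set of variables are its connected components when variables at distance at most two are joined. For $0\le a\le8$, let
\[ \cS_a:=\Big\{y:\ \max_vg_v(y)\le a\omega,\ \text{ and all clusters of }\{v:g_v(y)\ge-2\eta+a\omega\}\text{ have size at most }\ell^5\Big\}. \]
These sets increase with $a$, and
\begin{equation}\label{eq:nested}
y\in\cS_a\ \text{ and }\ \|y'-y\|_\infty\le b\omega\quad\Longrightarrow\quad y'\in\cS_{a+b}\qquad(a+b\le8).
\end{equation}

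The next proposition, also proved in Section~\ref{sec:estimates}, describes the ratio map in the basin.

\begin{prop}\label{prop:local}
Let $y^\circ\in\cS_8$.
\begin{itemize}
\item[a.] There is a holomorphic map $\tilde m$ on the complex polydisc $\|y-y^\circ\|_\infty<r$ such that $\|\tilde m(y)-y^\circ\|_\infty\le1$, and $|\tilde m(y)-m(y)|$ is negligible at real points.
\item[b.] If the coordinates of $y^\circ$ have $O(\ell^2)$ bits, then $m(y^\circ)$ can be computed with negligible error in deterministic time $\langle A\rangle^{O(1)}\exp(\ell^{O(1)})$.
\end{itemize}
\end{prop}

With Gaussian noise, the trajectory remains in the basin and has the desired means.

\begin{prop}\label{prop:gaussian}
With overwhelming probability, $y_i(G)\in\cS_3$ for all $i$. Moreover, $\E|y_i(G)|\le M^2$ for all $i$, and $|\E y_i(G)-\E Y^{t_i}|\le1/M$ for $i\ge N/2$.
\end{prop}

\subsection{The algorithm}

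Put $D:=\ell^2$, $\delta:=\ell^{-75}$ and $L:=\delta^{-2}$. Identify the field with $2^D$ elements with $\{0,\dots,2^D-1\}$. Evaluate a uniformly random polynomial of degree less than $2D^2$ at $Nn$ distinct field elements, obtaining values $J_1,\dots,J_{Nn}$. With independent uniform variables $V_a\in(0,1)$, define
\[ \zeta_a:=\Phi^{-1}\big(2^{-D}(J_a+V_a)\big). \]
Any $2D^2$ coordinates of $\zeta$ are independent standard Gaussians. Therefore
\begin{equation}\label{eq:moments}
\E f(\zeta)=\E f(G)\qquad\text{for every polynomial $f$ of degree at most }2D^2.
\end{equation}
Let $\xi^*:=\delta(\zeta^1+\dots+\zeta^L)$, where the $\zeta^j$ are independent copies of $\zeta$. We call the list of the $L$ polynomials the \textbf{seed}. It has $2\ell^{156}$ bits.

The heart of the proof is the following statement.

\begin{prop}\label{prop:fool}
With overwhelming probability, $y_i(\xi^*)\in\cS_7$ for all $i$. Moreover, $|\E\by(\xi^*)-\E\by(G)|$ is negligible.
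\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Propositions~\ref{prop:derivatives}--\ref{prop:fool}]
For each seed, form the noise with every $V_a$ replaced by $1/2$. Run~\eqref{eq:iteration}, evaluating $m$ by Proposition~\ref{prop:local}b and rounding to $\ell^2$ binary places. If the subroutine exceeds its time bound, or a coordinate exceeds $M^5$ in absolute value, set the whole run to zero. Call the result $(\hat y_i)$, and let $\bar y_i$ be its average over all seeds. The output is
\[ \exp\Big(\frac{M^{-6}}{1-\sigma^2}\sum_{i:\,t_i<\ell}\ \sum_v(\bar y_{i,v}+t_i)\Big), \]
computed to relative accuracy $\eps/4$. The running time is as claimed.

Since $(\Phi^{-1})'(u)=O(1/\min\{u,1-u\})$, the noise used by the algorithm is at negligible distance from $\xi^*$ with overwhelming probability. Each coordinate of $\xi^*$ is standard Gaussian, and Propositions~\ref{prop:derivatives} and~\ref{prop:gaussian} give
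\[ |y_i(\xi^*)|\le M^2+\sqrt2\,(|\xi^*|+\E|G|). \]
So $|y_i(\xi^*)|$ is at most $M^4$, both in $L^2$ and with overwhelming probability.

Suppose that these two events and that of Proposition~\ref{prop:fool} hold. By~\eqref{eq:contraction}, the error $|\hat y_i-y_i(\xi^*)|$ grows by a negligible amount per step as long as $\hat y_i\in\cS_8$. By induction and~\eqref{eq:nested}, the error stays negligible, $\hat y_i$ stays in $\cS_8$, and the run is not abandoned. By Cauchy--Schwarz, the complementary event contributes negligibly to the means.

Thus $|\bar y_i-\E Y^{t_i}|\le2/M$ whenever $t_i<\ell$. The exponent of the output approximates a Riemann sum for~\eqref{eq:integral}, and its total error is $O(n\ell/M)\le\eps/4$.
\end{proof}

\subsection{Staying in the basin}

We first treat the target laws.

\begin{lemma}\label{lem:stationary}
For every $t\ge0$, we have $Y^t\in\cS_2$ with overwhelming probability. Also, for $p=\ell^2$,
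\[ \|Y^t+t\1\|_{L^p}\le3\ell\sqrt n\qquad\text{and}\qquad\|\nabla U_t(Y^t)\|_{L^p}\le\sigma^{-2}\sqrt n. \]
\end{lemma}

\begin{proof}
Write $X=X^t$. Fix $v$, and let $K'\supset K$ be the set defined by the rows which vanish at $v$. A point of $K'$ lies in $K$ if its coordinates in $N[v]$ are at most $-\rho$. Harris' inequality says that decreasing events are positively correlated under a product measure, so $Z(t)\ge(2\Delta)^{-\Delta}\P(G-t\1\in K')$. Since $K'$ does not depend on the coordinate $v$,
\[ \P(X_v+t\in E)\le e^\ell\,\P(G_v\in E)\qquad\text{for every Borel set }E. \]
Hence $\|X_v+t\|_{L^p}\le2\ell$, and $\|X+t\1\|_\infty\le\ell$ with overwhelming probability. The two moment bounds now follow from~\eqref{eq:XY} and $Y^t-m(Y^t)=\E[Y^t-X\mid Y^t]$. Also by~\eqref{eq:XY}, $\|Y^t-X\|_\infty\le2\omega$ with overwhelming probability. By~\eqref{eq:nested}, it remains to show that $X\in\cS_0$ with overwhelming probability.

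Call $v$ \emph{active} if $g_v(X)\ge-2\eta$. Call $u$ \emph{tight} if $X+3\eta\Delta e_u\notin K$ and $X_u+t\ge-\ell$. If $v$ is active, then $X+3\eta\1_{N[v]}\notin K_v$. This point is the average of the points $X+3\eta|N[v]|e_u$ over $u\in N[v]$. By convexity one of them lies outside $K_v$. So on the event $\|X+t\1\|_\infty\le\ell$, every active $v$ has a tight variable in $N[v]$.

Take a set of variables no two of which are neighbours, and condition on all other coordinates. The corresponding $X_u+t$ become independent standard Gaussians, each conditioned on a left half-line. So these variables are tight independently, each with probability at most
\[ 3\eta\Delta\sup_{x\ge-\ell}\frac{\Phi'(x)}{\Phi(x)}\le3\eta\Delta(\ell+1). \]

Suppose that the active variables have a cluster of size greater than $\ell^5\ge\ell^2\Delta^3$. A ball of radius $3$ contains at most $\Delta^3$ variables. So we can greedily choose $\ell^2$ variables of the cluster, each at distance at least $4$ from all earlier choices and, after the first, at distance at most $5$ from one of them. By the standard count of connected subsets, there are at most $n(e\Delta^5)^{\ell^2}$ such sets. The associated tight variables are distinct and no two are neighbours. The probability of this situation is therefore at most
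\[ n\big(e\Delta^5\cdot\Delta\cdot3\eta\Delta(\ell+1)\big)^{\ell^2}\le n(6e/\ell)^{\ell^2}, \]
which is negligible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gaussian}]
Fix $j\le N$ and let $p=\ell^2$. Let $(V_s)$ be the stationary solution of
\[ dV_s=-\nabla U_{t_j}(V_s)\,ds+\sqrt2\,dB_s, \]
so that each $V_s$ has the law of $Y^{t_j}$. Drive~\eqref{eq:iteration} by $\xi_i=(B_{(i+1)h}-B_{ih})/\sqrt h$, and put $e_i:=\|y_i-V_{ih}\|_{L^p}$. Lemma~\ref{lem:stationary} gives $\|V_s-V_0\|_{L^p}\le2\ell\sqrt{hn}$ for $s\le h$. Using~\eqref{eq:contraction} and the Lipschitz bound on $\nabla U_{t_j}$, we get for $i<j$
\[ e_{i+1}\le(1-h)e_i+2h\sqrt n\,(j-i)M^{-6}+4h\sigma^{-2}\ell\sqrt{hn}. \]
Also $e_0\le\sqrt n\,jM^{-6}+3\ell\sqrt n$. Summing, with $\sum_{a\ge1}a(1-h)^{a-1}=h^{-2}$ and $j(1-h)^j\le h^{-1}$, gives
\[ e_j\le3\ell\sqrt n\,e^{-hj}+(3+4\sigma^{-2}\ell)\sqrt n\,M^{-2}. \]
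In particular $\|y_j+t_j\1\|_{L^p}\le7\ell\sqrt n$, so $\E|y_j|\le M^2$.

If $j\ge N/2$, then $e_j\le1/M$, which is the claimed bound on the means. By Markov's inequality, Lemma~\ref{lem:stationary} and~\eqref{eq:nested}, $y_j\in\cS_3$ with overwhelming probability.

If $j<N/2$, then $t_j>M/2$. By Markov's inequality, all coordinates of $y_j$ are below $-M/4$ with overwhelming probability. Then $g_v(y_j)<-2\eta$ for all $v$, and $y_j\in\cS_0$. A union bound over $j$ completes the proof.
\end{proof}

\subsection{Replacing the noise via contraction}

In this section we prove Proposition~\ref{prop:fool}. To follow membership of the basin while the noise is being replaced, we need an analytic function that detects it.

\begin{lemma}\label{lem:chi}
There is a function $\chi\colon\R^{(N+1)n}\to[0,1]$ with the following properties.
\begin{itemize}
\item It extends holomorphically to $\|\mathrm{Im}\,\by\|_\infty<r$, with $|\chi|\le1$.
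\item If $y_i\in\cS_3$ for all $i$, then $\chi(\by)$ is negligible.
\item If $y_i\notin\cS_7$ for some $i$, then $1-\chi(\by)$ is negligible.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cW$ be the set of pairs $(S,c)$, with $S$ a non-empty set of at most $\ell^7$ variables and $c\in(\omega\mathbb Z)^S$, such that every $y$ with $y_S=c$ lies outside $\cS_6$. Note that $\omega/r=\ell^{10}$, and define
\[ H(\by):=e^{2\ell^{10}}\sum_{i=0}^N\ \sum_{(S,c)\in\cW}\Big(\sum_{v\in S}\cosh\frac{y_{i,v}-c_v}{r}\Big)^{-1},\qquad\chi:=\frac H{1+H}. \]
For real $y$ and an integer $j\ge0$, at most $((n+1)(2j+3))^{\ell^7}$ pairs satisfy $\|y_S-c\|_\infty\le(j+1)\omega$. A pair with $\|y_S-c\|_\infty\ge j\omega$ has summand at most $2e^{-j\ell^{10}}$. Moreover $\mathrm{Re}\cosh(a+\mathrm ib)\ge\cos(1)\cosh a$ for $|b|<1$. So the series converges locally uniformly on the stated domain, and $\mathrm{Re}\,H\ge0$ there. This gives the first property.

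If $y\in\cS_3$, then~\eqref{eq:nested} gives $\|y_S-c\|_\infty>3\omega$ for all $(S,c)\in\cW$. Summing the bounds above over $j\ge3$ gives the second property.

If $y\notin\cS_7$, round it to a point $y'\in(\omega\mathbb Z)^n$. Then $y'\notin\cS_6$. This failure is witnessed by the values $g_v(y')$ for at most $\ell^5+1$ variables $v$, and hence by a set $S$ of at most $\ell^7$ coordinates. So $(S,y'_S)\in\cW$. This single pair contributes at least $e^{\ell^{10}}/\ell^7$ to $H$, which gives the third property.
\end{proof}

The next lemma replaces one summand of the noise.

\begin{lemma}\label{lem:step}
Fix $w\in\R^{Nn}$ and let $\by^\circ:=\E\by(w+\delta G)$. Call $w$ good if $y_i^\circ\in\cS_8$ for all $i$.
\begin{itemize}
\item[a.] If $w$ is not good, then $1-\E\chi(\by(w+\delta G))$ is negligible.
\item[b.] If $w$ is good, then $|\E\by(w+\delta\zeta)-\by^\circ|$ and $|\E\chi(\by(w+\delta\zeta))-\E\chi(\by(w+\delta G))|$ are negligible.
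\end{itemize}
\end{lemma}

\begin{proof}
Write $\mathbf u(z)=(u_0(z),\dots,u_N(z)):=\by(w+\delta z)$.

\emph{Step 1: approximating the trajectory by a polynomial.}
The Maurey--Pisier inequality~\cite{Pi} gives, for smooth $f$ with values in a Euclidean space and $p\ge2$,
\begin{equation}\label{eq:pisier}
\|f(G)-\E f(G)\|_{L^p}\le\tfrac\pi2\|\nabla f(G)G'\|_{L^p}\le2\sqrt p\,\big\|\,\|\nabla f(G)\|_{\mathrm{HS}}\big\|_{L^p}.
\end{equation}
Take $p=2D$. Let $\mathbf P=(P_0,\dots,P_N)$ be the coordinatewise orthogonal projection of $\mathbf u$, in Gaussian $L^2$, onto polynomials of degree less than $D$. By Gaussian integration by parts, the derivatives of $\mathbf u-\mathbf P$ of orders $0,\dots,D-1$ have mean zero. Its derivative of order $D$ equals that of $\mathbf u$.

By Proposition~\ref{prop:derivatives}, the $j$-th derivative of each coordinate of $\mathbf u$ has Hilbert--Schmidt norm at most $j!\beta^j$, where $\beta:=16\delta\sigma^{-3}=16\ell^{-30}$. Note that $2\sqrt p\,D\beta\le r/100$. Applying~\eqref{eq:pisier} once, and then $D$ times in succession, we obtain
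\begin{equation}\label{eq:approx}
\|u_{i,v}(G)-y^\circ_{i,v}\|_{L^{2D}}\le\frac r{100},\qquad\|u_{i,v}(G)-P_{i,v}(G)\|_{L^{2D}}\le\Big(\frac r{100}\Big)^D.
\end{equation}
The first bound shows that $\|\mathbf u(G)-\by^\circ\|_\infty\le r\le\omega$ with overwhelming probability. Part a follows from~\eqref{eq:nested} and Lemma~\ref{lem:chi}.

Assume from now on that $w$ is good. Put $\Theta(z):=\|\mathbf P(z)-\by^\circ\|_\infty/r$. The function $(2\Theta)^{2D}$ is bounded by the polynomial $\sum_{i,v}(2(P_{i,v}-y^\circ_{i,v})/r)^{2D}$, whose degree is at most $2D^2$. By~\eqref{eq:approx} and~\eqref{eq:moments},
\begin{equation}\label{eq:theta}
\E(2\Theta(z))^{2D}\le(N+1)n\cdot25^{-2D}\qquad\text{for both }z=G\text{ and }z=\zeta.
\end{equation}
This is negligible.

\emph{Step 2: approximating the map by a polynomial.}
Suppose that $f$ is holomorphic and bounded by $1$ on a polydisc of radius $r$. Let $y$ be any point, at $\ell^\infty$-distance $\theta r$ from the centre. By Cauchy's estimate on a complex line, the homogeneous Taylor term of degree $j$ has modulus at most $\theta^j$ at $y$. So the Taylor polynomial of degree $D-1$ is within $2^{1-D}$ of $f(y)$ if $\theta\le1/2$, and has modulus at most $D(2\theta)^D$ if $\theta>1/2$.

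Let $Q_i$ be this Taylor polynomial for the map $\tilde m$ which Proposition~\ref{prop:local}a provides at $y_i^\circ$. Since $m$ is $1$-Lipschitz, $\|m(y)-y_i^\circ\|_\infty\le2+\sqrt n\,r\theta$ for every real $y$, where $\theta=\|y-y_i^\circ\|_\infty/r$. Considering the two ranges of $\theta$ separately, we get
\[ \|m(y)-Q_i(y)\|_\infty\le M(2\theta)^D+\text{a negligible term}\qquad\text{for all }y\in\R^n. \]
Let $\tilde\psi_i$ be the polynomial map obtained from $\psi_i$ by replacing $m$ with $Q_i$. By~\eqref{eq:theta},
\begin{equation}\label{eq:taylor}
\|\psi_i(P_i(z))-\tilde\psi_i(P_i(z))\|_{L^2}\text{ is negligible for both }z=G\text{ and }z=\zeta.
\end{equation}

\emph{Step 3: transferring the recursion.}
Consider the residual
\[ R_i(z):=P_{i+1}(z)-\tilde\psi_i(P_i(z))-\sqrt{2h}\,(w_i+\delta z_i). \]
It is a polynomial map of degree at most $D^2$. By~\eqref{eq:iteration},
\begin{equation}\label{eq:residual}
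R_i=(P_{i+1}-u_{i+1})+\big(\psi_i(u_i)-\psi_i(P_i)\big)+\big(\psi_i(P_i)-\tilde\psi_i(P_i)\big).
\end{equation}
At $z=G$ the three terms are negligible in $L^2$, by~\eqref{eq:approx}, \eqref{eq:contraction} and~\eqref{eq:taylor}. Applying~\eqref{eq:moments} to $|R_i|^2$, we see that $\|R_i(\zeta)\|_{L^2}$ is negligible too.

Now read~\eqref{eq:residual} at $z=\zeta$. Together with~\eqref{eq:contraction} and~\eqref{eq:taylor}, it gives
\[ \|u_{i+1}(\zeta)-P_{i+1}(\zeta)\|_{L^2}\le(1-h)\|u_i(\zeta)-P_i(\zeta)\|_{L^2}+\text{a negligible term}. \]
Since $u_0=P_0$, it follows that $\|\mathbf u(\zeta)-\mathbf P(\zeta)\|_{L^2}$ is negligible. As $\E\mathbf P(\zeta)=\E\mathbf P(G)=\by^\circ$, this proves the first half of part b.

For the second half, Cauchy's estimate shows that $\chi$ is $1/r$-Lipschitz for $\|\cdot\|_\infty$ on real points. Let $\tilde\chi$ be its Taylor polynomial of degree $D-1$ at $\by^\circ$. By the bounds at the start of Step 2 and~\eqref{eq:theta}, the difference $\E\chi(\mathbf u(z))-\E\tilde\chi(\mathbf P(z))$ is negligible for both $z=G$ and $z=\zeta$. Finally, $\E\tilde\chi(\mathbf P(\zeta))=\E\tilde\chi(\mathbf P(G))$ by~\eqref{eq:moments}.
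\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fool}]
With independent standard Gaussian vectors $G^1,\dots,G^L$, let
\[ \xi^{(j)}:=\delta(\zeta^1+\dots+\zeta^j+G^{j+1}+\dots+G^L),\qquad q_j:=\E\chi(\by(\xi^{(j)})). \]
Then $\xi^{(0)}$ is standard Gaussian and $\xi^{(L)}=\xi^*$. By Proposition~\ref{prop:gaussian} and Lemma~\ref{lem:chi}, $q_0$ is negligible.

Condition on the sum $w$ of the $L-1$ terms shared by $\xi^{(j-1)}$ and $\xi^{(j)}$. If $w$ is good, replacing $G^j$ by $\zeta^j$ changes the conditional mean of $\chi$ negligibly. If $w$ is not good, that mean is already negligibly close to its maximal value $1$, so it can increase only negligibly. Thus $q_j$ exceeds $q_{j-1}$ by at most a negligible amount, and every $q_j$ is negligible. For $j=L$, Lemma~\ref{lem:chi} gives the first assertion.

By Lemma~\ref{lem:step}a, the probability that $w$ is not good at step $j$ is at most $2q_{j-1}$. For such $w$, the replacement changes the conditional mean of each $y_i$ by at most $3\sqrt{Nn}$, since $y_i$ is $\sqrt2$-Lipschitz. For good $w$ the change is negligible by Lemma~\ref{lem:step}b. Summing over $j$ gives the second assertion.
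\end{proof}

\section{Discussion and open questions}\label{sec:open}

The two theorems can hold together because they measure perturbations differently. On the hypertree, small changes at many leaves can combine into a large change at the root, which rules out contraction in $\ell^\infty$. Convexity still gives the Euclidean contraction~\eqref{eq:contraction}. The price of passing between the two norms is a power of the dimension, and negligible errors can afford it.

Our seed has polylogarithmic length, and the method does not seem able to make it logarithmic.

\begin{question}
For fixed $\Delta$, can the running time in Theorem~\ref{thm:main} be made polynomial?
\end{question}

We used the non-negativity of $A$ to keep $K$ convex in Gaussian coordinates and to estimate the probability that a variable is tight. We used sparsity to obtain small clusters.

\begin{question}
Is there a deterministic quasi-polynomial approximation scheme for the volume of an arbitrary polytope, or at least for the number of linear extensions of an arbitrary poset?
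\end{question}

\begin{question}
For exactly which pairs $(d,k)$ does the law of the root under $\mu_T^0$ converge?
\end{question}

\section{Estimates for the ratio map}\label{sec:estimates}

It remains to prove Propositions~\ref{prop:derivatives} and~\ref{prop:local}.

\subsection{Proof of Proposition~\ref{prop:derivatives}}

\begin{lemma}\label{lem:mder}
For all $y\in\R^n$ and $j\ge1$, we have $\|\nabla^jm(y)\|\le j!\,\sigma^{1-j}$.
\end{lemma}

\begin{proof}
Let $X$ be $y+\sigma G$ conditioned on $K$. Define the tensor-valued polynomials
\[ T_j(x):=\nabla_z^j\,\frac{e^{\langle z,x\rangle}}{\E e^{\langle z,X\rangle}}\bigg|_{z=0}. \]
Then $T_0=1$, and $\E T_j(X)=0$ for $j\ge1$. Moving $y$ by $\sigma^2z$ tilts the law of $X$ by $e^{\langle z,x\rangle}$. Hence, for a unit vector $\theta$ and a symmetric $j$-tensor $S$ of Euclidean norm one,
\[ \langle\theta,\nabla^jm(y)S\rangle=\sigma^{-2j}\,\E\big[\langle\theta,X\rangle f(X)\big],\qquad f:=\langle S,T_j\rangle. \]
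For $a\le j$, the derivative $\nabla^af$ is $j!/(j-a)!$ times the contraction of $S$ with $T_{j-a}$. It therefore has mean zero for $a<j$, and equals $j!\,S$ for $a=j$. Applying~\eqref{eq:BL} to the coordinates of $f,\nabla f,\dots,\nabla^{j-1}f$ in turn gives $\|f(X)\|_{L^2}\le j!\,\sigma^j$. Since $\E f(X)=0$ and $\Var\langle\theta,X\rangle\le\sigma^2$, the lemma follows from Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:derivatives}]
Since $y_i$ does not depend on $\xi_i$, we have $\|\nabla y_{i+1}\|^2\le(1-h)^2\|\nabla y_i\|^2+2h$. By induction, $\|\nabla y_i\|^2\le2$.

Let $a_j:=\max_i\sup_\xi\|\nabla^jy_i(\xi)\|/j!$. It is finite because every derivative of $\psi_i$ of positive order is bounded. For $q\ge2$, Lemma~\ref{lem:mder} gives $\|\nabla^q\psi_i\|/q!\le h\sigma^{-1-q}$. By the chain rule, $\nabla^j(\psi_i\circ y_i)/j!$ is the symmetrization of
\[ \sum_{q\ge1}\ \sum_{\substack{j_1+\dots+j_q=j\\ j_1,\dots,j_q\ge1}}\frac{\nabla^q\psi_i}{q!}\circ\Big(\frac{\nabla^{j_1}y_i}{j_1!}\otimes\dots\otimes\frac{\nabla^{j_q}y_i}{j_q!}\Big). \]
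Operator norms multiply under tensor products and do not increase under symmetrization. The term $q=1$ has norm at most $(1-h)a_j$. So for $j\ge2$, moving this term to the left and dividing by $h$,
\[ a_j\le\sum_{q\ge2}\sigma^{-1-q}\sum_{j_1+\dots+j_q=j}a_{j_1}\cdots a_{j_q}. \]
Put $\tau:=\sigma^3/16$ and $s_J:=\sum_{j\le J}a_j\tau^j$. Then
\[ s_J\le2\tau+\sigma^{-1}\sum_{q\ge2}(s_{J-1}/\sigma)^q. \]
If $s_{J-1}\le4\tau$, the right side is at most $2\tau+32\tau^2\sigma^{-3}=4\tau$. Hence $s_J\le4\tau\le1$ for all $J$, and $a_j\le\tau^{-j}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}

\begin{proof}[Proof of part a]
Take any set $B$ of variables with
\begin{equation}\label{eq:B}
\{v:g_v(y^\circ)\ge-\eta\}\subset B\subset\{v:g_v(y^\circ)\ge-3\eta/2\}.
\end{equation}
Let $K_B:=\bigcap_{v\in B}K_v$ and $\tilde m(y):=\E[y+\sigma G\mid y+\sigma G\in K_B]$. Since $y^\circ\in\cS_8$, the clusters of $B$ have size at most $\ell^5$. For each cluster take the union of its sets $N[v]$. These unions are disjoint. Together with the remaining singletons, they partition the variables into \emph{blocks} of size at most $\ell^6$, and $K_B$ is a product over the blocks.

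Let $y$ be real with $\|y-y^\circ\|_\infty<r$, so that $g_v(y)\le9\omega$ for all $v$. The constraints of a block $S$ hold at $y+\sigma G$ whenever $G_u\le-9\ell$ for all $u\in S$. They therefore hold with probability at least
\begin{equation}\label{eq:blockmass}
\Phi(-9\ell)^{\ell^6}\ge e^{-50\ell^8}.
\end{equation}
As the blocks are conditionally independent, it follows that
\begin{equation}\label{eq:subgauss}
\E\big[e^{|G_S|^2/4}\,\big|\,y+\sigma G\in K_B\big]\le2^{|S|/2}e^{50\ell^8}\le e^{\ell^9}.
\end{equation}
So with overwhelming conditional probability, $\|G\|_\infty\le\ell^5$. On this event $\|y+\sigma G-y^\circ\|_\infty<\eta$, and the constraints $K_v$ with $v\notin B$ hold as well. Thus passing from $K_B$ to $K$ is a conditioning on an event of overwhelming probability. By~\eqref{eq:BL} and Cauchy--Schwarz, $|m(y)-\tilde m(y)|$ is negligible.

Let $\E^\circ$ denote expectation given $y^\circ+\sigma G\in K_B$. For $v$ in a block $S$ and real $z$,
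\[ \tilde m_v(y^\circ+z)-y_v^\circ=\sigma\,\frac{\E^\circ\big[G_v\,e^{\langle z_S,G_S\rangle/\sigma}\big]}{\E^\circ\big[e^{\langle z_S,G_S\rangle/\sigma}\big]}. \]
We use this formula to define $\tilde m$ for complex $z$ with $\|z\|_\infty<r$. Put $V:=\ell^{-9/2}|G_S|$. By~\eqref{eq:subgauss} and Jensen's inequality, $\E^\circ e^{V^2/4}\le e$. Also
\[ |\langle z_S,G_S\rangle|/\sigma\le(r/\sigma)\,\ell^3|G_S|\le V/\ell. \]
So the denominator is $1+O(1/\ell)$ and the numerator is $O(\ell^{9/2})$. The expression is therefore holomorphic, and its modulus is $O(\sigma\ell^{9/2})\le1$.
\end{proof}

\begin{proof}[Proof of part b]
We have $(\log\Phi)'\ge1/2$ on $(-\infty,0]$. Hence, for $\tau\in(0,1)$, checking the signs of the coordinates and computing the row sums of $A\Phi(z)$ to accuracy $\tau/10$ gives a test which accepts when $g_v(z)\le-\tau$ and rejects when $g_v(z)\ge\tau$. Applying it at $y^\circ+\frac54\eta\1$ with $\tau=\eta/4$ produces a set $B$ as in~\eqref{eq:B}. By the proof of part a, it suffices to compute $\tilde m(y^\circ)$.

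For a block $S$, let $F\subset\R^S$ be the set of values of $G_S$ for which the constraints of that block hold. We need the Gaussian integrals over $F$ of the constant $1$ and of the coordinate functions. Partition $[-\ell^5,\ell^5]^S$ into cubes of side $\tau:=2^{-\ell^{10}}$. Test the centre of each cube with tolerance $\sigma\tau$, and form the Riemann sums over the accepted cubes.

Since $F$ is preserved by decreasing coordinates, every misclassified point lies in $(F+2\tau\1)\setminus(F-2\tau\1)$. The Gaussian measure of this set is at most the total variation distance between the two shifted Gaussians, which is $O(\tau\sqrt{|S|})$. Including the Gaussian tails and the variation of the integrands within cubes, the total error is $e^{-\Omega(\ell^{10})}$. By~\eqref{eq:blockmass}, the error in the ratios is negligible. There are $\exp(O(\ell^{16}))$ cubes per block, which gives the time bound.
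\end{proof}

\end{document}
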